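\documentclass{iopart}

\usepackage{iopams}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}
\newcommand{\db}[2]{\{\, {#1} \,,\, {#2} \,\}_D}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Canonical equivalence of $BFCG$ and higher $BF$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $BFCG$ theory for the Poincar\'e 2-group is canonically equivalent to the $BF$ theory for the Poincar\'e group. We determine all pairs of higher $BF$ theories that are equivalent, for arbitrary Lie $n$-algebras and in any spacetime dimension $D\geq 3$. If two such theories are equivalent even in a weak, nonlocal sense, then after the removal of trivial fields they are related by polynomial changes of variables and a single partial integration. It follows that each theory has finitely many minimal gauge algebras. In four dimensions, the $BFCG$ theories are classified by a Lie algebra and a class in its fourth cohomology, and such a theory is equivalent to an ordinary $BF$ theory if and only if its Postnikov class vanishes. The Poincar\'e theory has exactly two minimal gauge algebras.
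\end{abstract}

\section{\label{SecI}Introduction}

Several approaches to quantum gravity start from a topological field theory, and recover General Relativity by imposing constraints on it. In spin-foam models the starting point is the $BF$ theory for the Lorentz group \cite{Rovelli}. Higher gauge theory replaces the group with a 2-group \cite{MV} or a 3-group \cite{RV19}, so that the tetrad and the matter fields already appear in the topological sector. Since the higher group supplies the variables used in the quantization, one would like to know when two different higher groups describe the same theory.

Recall that a Lie algebra $\fg$ defines the action
\begin{equation} \label{BF}
S_{BF} = \int_{\cM} \langle F \wedge B \rangle \,, \qquad F = \rmd A + \frac{1}{2} [A,A] \,,
\end{equation}
while the differential crossed module $(\del : \fh \to \fg, \act)$ of a Lie 2-group defines the four-dimensional $BFCG$ action \cite{GPP,FMM},
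\begin{equation} \label{BFCG}
S_{BFCG} = \int_{\cM} \langle (F - \del\beta) \wedge B \rangle + \langle (\rmd \beta + A \act \beta) \wedge C \rangle \,.
\end{equation}
Here $\beta$ is an $\fh$-valued two-form, and the multipliers $B$ and $C$ take values in the dual spaces $\fg^*$ and $\fh^*$. If $\fg$ and $\fh$ carry invariant nondegenerate forms one can identify them with their duals, but this will not be needed.

Mikovi\'c, Oliveira and Vojinovi\'c \cite{MOV} carried out the Dirac analysis of (\ref{BFCG}) for the Poincar\'e 2-group, completing the work of \cite{MO}. They found no local degrees of freedom, and exhibited a canonical transformation to the topological Poincar\'e gauge theory, which is (\ref{BF}) for the Poincar\'e group. The Dirac analysis has since been extended to general strict Lie 2-groups \cite{MOV2} and to the $3BF$ theory \cite{RV22}. In all these cases the number of local degrees of freedom is zero, so it cannot tell the theories apart.

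Two sufficient conditions for equivalence are known. The first is that the gauge algebras be quasi-isomorphic, see for example \cite{JRSW,GRSW}. The second is that the actions differ by a partial integration which exchanges some connection fields with their multipliers. This is the mechanism of \cite{MO,MOV}. It was studied further by Girelli and Tsimiklis \cite{GT}, who call it semidualization, and geometrically it is the Legendre transform between the cotangent bundles of dual vector bundles \cite{MX,Roytenberg}.

In this paper we prove the converse, namely that these two mechanisms account for every equivalent pair, and that one semidualization is always enough. The result holds for all Lie $n$-algebras and all dimensions $D\geq 3$, so it covers the $BF$, $BFCG$ and $3BF$ theories together. Its hypothesis is weak, since the equivalence is not assumed to be local, covariant or canonical. Its conclusion is an explicit canonical transformation, valid on every manifold. In four dimensions this gives a complete invariant of $BFCG$ theories, and shows exactly how far the equivalence found in \cite{MOV} extends.

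To our knowledge, no such classification has been given before. The closest statements concern finite groups, where Naidu \cite{Naidu} and Uribe \cite{Uribe} showed that Morita equivalences of pointed fusion categories arise by dualizing an abelian normal subgroup. For Lie algebras, the uniqueness of the invariant metric on $\fg\ltimes\fg^*$ was studied in \cite{CBR}, and the six-dimensional Drinfeld doubles were classified in \cite{SH}. Differential crossed modules themselves, as opposed to the theories they define, were recently classified in \cite{PV}.

The plan of the paper is the following. Section \ref{SecII} introduces the higher $BF$ action and the algebraic objects attached to it. Section \ref{SecIII} gives its constraints and Dirac brackets, and section \ref{SecIV} describes three operations which preserve the physical phase space. These sections put known material in the form we need. The classification is proved in section \ref{SecV} and applied to four dimensions in section \ref{SecVI}. Section \ref{SecVII} contains our conclusions, and the Appendix computes the Postnikov class of a crossed module.

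We use the following conventions. Gauge algebras are real and finite-dimensional, and bundles are trivial. The spacetime $\cM$ is oriented and has dimension $D\geq 3$. The degree of a generator $x^\alpha$ is denoted by $|\alpha|$ or $|x^\alpha|$, and $\del_\alpha$ is the left derivative with respect to it. Repeated indices are summed, and an index in a sign factor does not count as a repetition. The wedge symbol is often omitted.

\section{\label{SecII}Higher $BF$ action}

We describe a Lie $n$-algebra by its Chevalley--Eilenberg algebra. This is a free graded-commutative algebra $\cO = \R[x^\alpha]$, with finitely many generators of degrees $1\leq |\alpha| \leq n$, together with a derivation of degree one,
\begin{equation}
Q x^\alpha = f^\alpha(x) \,, \qquad Q^2 = 0 \,.
\end{equation}
An isomorphism is an invertible polynomial change of generators which respects the degree and $Q$. We assume $n\leq D-1$ throughout.

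A connection consists of one $|\alpha|$-form $A^\alpha$ for each generator. Introducing multipliers $B_\alpha$ of form degree $D-1-|\alpha|$, one obtains the higher $BF$ action
\begin{equation} \label{Action}
S = \int_{\cM} F^\alpha \wedge B_\alpha \,, \qquad F^\alpha = \rmd A^\alpha - f^\alpha(A) \,.
\end{equation}
For example, a crossed module has generators $a\in\fg$ and $b\in\fh$ of degrees one and two, with
\begin{equation} \label{Crossed}
Qa = -\frac{1}{2}[a,a] + \del b \,, \qquad Qb = - a\act b \,,
\end{equation}
and (\ref{Action}) becomes (\ref{BFCG}). A 2-crossed module has in addition generators of degree three, and gives the $3BF$ action of \cite{RV19,RV22}, in which some multipliers are scalars.

By an $\cO$-module we shall mean a free graded module $W$ of finite rank, with a differential $Q$ obeying the Leibniz rule and $Q^2=0$. In a basis $y^i$ one has $Qy^i = y^j M_j{}^i(x)$. The dual module $W^\vee$ has a basis $q_i$, with
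\begin{equation} \label{Dual}
|q_i| = D-1-|y^i| \,, \qquad Q q_i = -(-1)^{|y^i|} M_i{}^j q_j \,,
\end{equation}
which is equivalent to $Q(y^i q_i)=0$. Thus $W^\vee$ is ${\rm Hom}_{\cO}(W,\cO)$ with shifted degrees. Dualization respects direct sums, and $W^{\vee\vee}\cong W$. The semidirect product $\cO\ltimes W$ is the algebra $\R[x^\alpha,y^i]$ with the differential just described. It is again a Lie $n$-algebra if the degrees of the $y^i$ lie between $1$ and $n$.

Every $\cO$ has a module of differentials $\Omega(\cO)$, which does not depend on the choice of generators. It has a basis $\delta x^\alpha$, where $\delta$ is an even derivation commuting with $Q$, so that $Q\,\delta x^\beta = \delta x^\alpha \del_\alpha f^\beta$. We define the double of $\cO$ as
\begin{equation} \label{Double}
\fl \cD = \cO \ltimes \Omega(\cO)^\vee = \R[x^\alpha,p_\alpha] \,, \qquad Q p_\alpha = -(-1)^{|\alpha|} (\del_\alpha f^\beta) p_\beta \,.
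\end{equation}
The generator $p_\alpha$ has the same degree as the multiplier $B_\alpha$, which may be zero. Up to a boundary term, the variation of the action is
\begin{equation}
\fl \delta S = \int_{\cM} F^\alpha \delta B_\alpha - (-1)^{|\alpha|} \delta A^\alpha G_\alpha \,, \qquad G_\alpha = \rmd B_\alpha - (Qp_\alpha)(A,B) \,.
\end{equation}
Writing $\zeta^I = (x^\alpha,p_\alpha)$, $\Phi^I = (A^\alpha,B_\alpha)$ and $Q^I = Q\zeta^I$, the equations of motion therefore read
\begin{equation} \label{EOM}
\cF^I \equiv \rmd \Phi^I - Q^I(\Phi) = 0 \,.
\end{equation}

Besides the degree, $\cD$ has a second grading, the weight, which counts the factors of $p$ and is preserved by $Q$. The part of weight zero is $\cO$, and the part of weight one is $\Omega(\cO)^\vee$. The equations (\ref{EOM}) make no reference to the weight. This is why different algebras $\cO$ can lead to the same theory.

\section{\label{SecIII}Hamiltonian analysis}

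The action (\ref{Action}) is of the AKSZ type \cite{AKSZ,Zucchini}, and the canonical structure of such actions is known \cite{GD}. We derive the part of it that is used below.

Let $\cM = \R\times\Sigma$ with $\Sigma$ closed, and split each field as $\Phi^I + \rmd t\wedge \Phi_0^I$. In this section $\Phi^I$, $\rmd$ and $\cF^I=(F^\alpha,G_\alpha)$ refer to $\Sigma$. After a spatial partial integration, the Lagrangian is
\begin{equation} \label{Lagrangian}
\fl L = \int_{\Sigma} \dot{A}^\alpha B_\alpha - H[\Phi_0] \,, \qquad H[\eps] = \int_{\Sigma} (-1)^{|\alpha|} \left( \eps^\alpha G_\alpha + F^\alpha \eps_\alpha \right) .
\end{equation}
The primary constraints $\pi(A)-B\approx 0$ and $\pi(B)\approx 0$ have a constant invertible Poisson bracket matrix, so they are second class. Their elimination makes $B$ the momentum of $A$. For test forms $u_\alpha$ and $v^\alpha$, the only nonzero Dirac bracket among the spatial fields is
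\begin{equation} \label{DiracBracket}
\db{{\textstyle\int} A^\alpha u_\alpha}{{\textstyle\int} v^\beta B_\beta} = \int_{\Sigma} v^\alpha u_\alpha \,.
\end{equation}

The remaining primary constraints are $\pi(\Phi_0)\approx 0$, and their consistency gives the secondary constraints $\cF^I\approx 0$. Hamilton's equations are the $\rmd t$ components of (\ref{EOM}), so that these constraints generate
\begin{equation} \label{Gauge}
\db{\Phi^I}{H[\eps]} = \rmd \eps^I + \eps^J \del_J Q^I \,.
\end{equation}
Using $Q^J\del_J Q^I = 0$ and its derivative, one obtains
\begin{eqnarray}
\db{\cF^I}{H[\eps]} = -(-1)^{|J|} \eps^J \cF^K \del_K \del_J Q^I \,, \label{Algebra} \\
\rmd \cF^I + \cF^J \del_J Q^I = 0 \,. \label{Bianchi}
\end{eqnarray}
Both relations hold off-shell. According to (\ref{Algebra}), the secondary constraints are first class and the Dirac procedure stops. The Bianchi identity (\ref{Bianchi}) shows that they are reducible.

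A $k$-form on $\Sigma$ has ${D-1 \choose k}$ components. Once reducibility is taken into account, it comes with ${D-2 \choose k}$ independent constraints and ${D-2 \choose k-1}$ independent gauge parameters. The last two numbers add up to the first, so there are no local degrees of freedom, in agreement with \cite{MOV,MOV2,RV22}.

\section{\label{SecIV}Phase space reduction}

There are three elementary operations which leave the physical phase space unchanged.

The first is a change of generators, $x'^\alpha = \varphi^\alpha(x)$. By the chain rule $F'^\alpha = F^\beta \del_\beta\varphi^\alpha$, and the matrix $\del_\beta\varphi^\alpha$ has a polynomial inverse. The substitution
\begin{equation} \label{Point}
A'^\alpha = \varphi^\alpha(A) \,, \qquad B_\beta = (\del_\beta\varphi^\alpha)(A)\, B'_\alpha
\end{equation}
thus preserves both the action and the symplectic potential $\int_\Sigma \delta A^\alpha B_\alpha$.

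The second is the removal of a trivial pair. This is a pair of generators $u,v$ with $Qu=v$ and $Qv=0$, which do not appear in the differential of any other generator. The corresponding fields $U,V$ contribute
\begin{equation}
\int_{\cM} (\rmd U - V) B_u + \rmd V B_v
\end{equation}
to the action. The constraints determine $V$ and $B_u$, while the gauge transformations (\ref{Gauge}) shift $U$ and $B_v$ arbitrarily. The physical phase space of this sector is therefore a point.

An algebra is called minimal if no $f^\alpha$ has a linear term. By the decomposition theorem \cite{Sullivan,Kontsevich}, a change of generators brings any $\cO$ to the tensor product of a minimal algebra and a number of trivial pairs. The minimal factor is unique up to isomorphism, and is called the minimal model of $\cO$. The change of generators is polynomial because all degrees are positive. One sees from (\ref{Double}) that the double of a minimal algebra is minimal, and that the double of a trivial pair consists of two trivial pairs.

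The third operation is semidualization. Suppose that $\cO = \cZ\ltimes W$, where the basis of $W$ has degrees between $1$ and $D-2$. Then $\cZ\ltimes W^\vee$ is also an admissible gauge algebra. Denote by $Y^i$ the fields corresponding to $y^i$, and by $C_i$ their multipliers. From (\ref{Dual}) we have
\begin{equation} \label{Semidual}
\fl \left( \rmd Y^i - Y^j M_j{}^i \right) C_i = \left( \rmd C_i + (-1)^{|y^i|} M_i{}^j C_j \right) \tilde{B}^i + \rmd (Y^i C_i) \,,
\end{equation}
where $\tilde{B}^i = -(-1)^{|y^i||q_i|} Y^i$. The first term on the right-hand side is the term of the action for $\cZ\ltimes W^\vee$, with the connection $C_i$ and the multiplier $\tilde{B}^i$. The transformation is canonical, since
\begin{equation}
\delta Y^i C_i = \delta C_i \tilde{B}^i + \delta (Y^i C_i) \,.
\end{equation}
If $D=4$, $\cZ$ is the Lorentz algebra and $W$ is its vector representation in degree two, this is the transformation of \cite{MO,MOV} between the Poincar\'e $BFCG$ and $BF$ theories.

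\section{\label{SecV}Equivalence of theories}

We shall compare a restrictive and a permissive notion of equivalence.

We call two theories \emph{strongly equivalent} if the Lagrangian forms of their minimal models are related by an invertible polynomial substitution of the fields, without derivatives or constant terms, up to the exterior derivative of a polynomial in the fields. Such a substitution makes sense on every manifold. On every closed $\Sigma$ it preserves the Dirac bracket and the constraint surface, and so it identifies the physical phase spaces.

For the permissive notion, let $\fd$ be the $L_\infty$-algebra whose Chevalley--Eilenberg algebra is $\cD$, and let $\Lambda(\cM)$ be the de Rham algebra. The fields, ghosts and antifields of the theory, expanded around $\Phi=0$, form the $L_\infty$-algebra $\Lambda(\cM)\otimes\fd$ \cite{AKSZ,JRSW}. We call two theories \emph{weakly equivalent} if these $L_\infty$-algebras are quasi-isomorphic for $\cM=\R^D$. This is the standard notion of perturbative classical equivalence \cite{JRSW}, with no condition on the symplectic structure. It allows the elimination of auxiliary fields, as well as field redefinitions that are nonlocal or given by formal series.

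By the Poincar\'e lemma, the inclusion of constants $\fd\to\Lambda(\R^D)\otimes\fd$ is a quasi-isomorphism. Moreover, a quasi-isomorphism between minimal $L_\infty$-algebras is an isomorphism \cite{Kontsevich}. Consequently, two theories are weakly equivalent precisely when the doubles of their minimal models are related by an invertible formal change of generators which respects the degree and $Q$.

Strong equivalence implies weak equivalence. Indeed, a substitution $\Phi'=\varphi(\Phi)$ as above transforms the equations (\ref{EOM}) into an equivalent system at each point. At a given point the values of $\Phi$ can be chosen freely, with $\rmd\Phi = Q(\Phi)$. Hence $Q\varphi^I - Q'^I(\varphi)$ vanishes for all values of the forms. Being a polynomial of degree at most $D$ in the grading, it vanishes identically, so $\varphi$ is an isomorphism of the doubles.

Let us now assume that $\cO_1$ and $\cO_2$ are minimal and define weakly equivalent theories. We shall show in four steps that they differ by one semidualization.

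In the first step we make the problem finite-dimensional. Let $\cD_1$ and $\cD_2$ be the doubles, and let $\fm$ denote the ideal generated by all $x$ and $p$. The formal isomorphism identifies the two quotients by $\fm^{D+2}$, giving a single finite-dimensional differential graded algebra
\begin{equation}
R = \cD_1/\fm^{D+2} = \cD_2/\fm^{D+2} \,.
\end{equation}
It inherits two weights, $w_1$ and $w_2$. A monomial of degree at most $D$ and weight at most one contains at most one factor $p$ and at most $D$ factors $x$, so it is not affected by the truncation. Therefore, for $k=1,2$,
\begin{equation} \label{Faithful}
\fl \cD_k \to R \quad \mbox{is bijective on the parts of degree $\leq D$ and weight $w_k\leq 1$.}
\end{equation}

In the second step we make the two weights compatible. The automorphisms of $R$ which respect the degree and $Q$ form a real linear algebraic group $\Gamma$. Each weight defines a homomorphism $\lambda_k(t) = t^{w_k}$ from the multiplicative group to $\Gamma$, whose image is a split torus. The maximal split tori of a connected real linear algebraic group are conjugate under its real points, see \cite[theorem 15.14]{Borel}. Applying this to the identity component of $\Gamma$, we find a real automorphism $g$ such that $\lambda_1$ and $g\lambda_2g^{-1}$ lie in the same split torus. After composing the identification of the two quotients with $g$, we may assume that $w_1$ and $w_2$ define a bigrading of $R$.

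On $\fm/\fm^2$ each weight takes only the values $0$ and $1$. Lifting a homogeneous basis of $\fm/\fm^2$ to homogeneous elements of $R$, we obtain four families of generators:
$$
\begin{array}{|c|c|c|c|c|} \hline
 & z & y_1 & y_2 & c \\ \hline
(w_1,w_2) & (0,0) & (0,1) & (1,0) & (1,1) \\ \hline
\end{array}
$$
The only relations among them, besides graded commutativity, are that products of $D+2$ generators vanish. Since $Q$ preserves both weights, it must have the form
\begin{equation} \label{FourFamilies}
\begin{array}{lll}
Qz = f(z) \,, & \quad & Qy_1 = y_1 M_1(z) \,, \\
Qy_2 = y_2 M_2(z) \,, & & Qc = c\, N(z) + y_1 y_2 P(z) \,,
\end{array}
\end{equation}
where indices are suppressed.

In the third step we return to the untruncated algebras. All generators have degree at most $D-1$, so every term of (\ref{FourFamilies}) has degree at most $D$. By (\ref{Faithful}), the generators lift uniquely to $\cD_1$, and (\ref{FourFamilies}) holds there exactly. The lifts of $z$ and $y_1$ project to a basis of the indecomposable elements of $\cO_1$, so they generate $\cO_1$ freely. In the same way, the lifts of $y_2$ and $c$ form a basis of the $\cO_1$-module $\Omega(\cO_1)^\vee$. The same holds in $\cD_2$ with the labels exchanged, and with the same polynomials $f$, $M_1$, $M_2$, $N$ and $P$. Thus $\cZ=\R[z]$ is a Lie $n$-algebra, the $y_k$ span $\cZ$-modules $W_k$, and
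\begin{equation} \label{CommonBase}
\cO_1 \cong \cZ \ltimes W_1 \,, \qquad \cO_2 \cong \cZ \ltimes W_2 \,.
\end{equation}

Setting $y_1=0$ turns an $\cO_1$-module into a $\cZ$-module, and this operation commutes with dualization. We apply it to $\Omega(\cO_1)^\vee$ in two ways. In the basis $y_2,c$, equation (\ref{FourFamilies}) gives $W_2\oplus K$, where $K$ is the module with basis $c$ and differential $Qc = cN(z)$. On the other hand, $\Omega(\cO_1)$ has the basis $\delta z,\delta y_1$, and
\begin{equation}
Q\,\delta z = \delta f(z) \,, \qquad Q\,\delta y_1 = \delta y_1 M_1 + y_1 \delta M_1 \,.
\end{equation}
At $y_1=0$ this is the direct sum $\Omega(\cZ)\oplus W_1$. We compare the two results, and then repeat the argument for $\cO_2$, in which the same module $K$ appears. This gives
\begin{equation} \label{TwoWays}
W_2 \oplus K \cong \Omega(\cZ)^\vee \oplus W_1^\vee \,, \qquad W_1 \oplus K \cong \Omega(\cZ)^\vee \oplus W_2^\vee \,.
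\end{equation}
Adding $W_1$ to the first isomorphism and $W_2$ to the second, we obtain
\begin{equation} \label{BeforeCancel}
\Omega(\cZ)^\vee \oplus W_1 \oplus W_1^\vee \cong \Omega(\cZ)^\vee \oplus W_2 \oplus W_2^\vee \,.
\end{equation}

In the fourth step we decompose the modules. Consider the category of $\cZ$-modules, with the $\cZ$-linear maps of degree zero that commute with $Q$. Its spaces of morphisms are finite-dimensional, because $\cZ$ is finite-dimensional in each degree. Its idempotents split, because a graded direct summand of a free module of finite rank over a connected graded algebra is free. In an additive category with these two properties the Krull--Schmidt theorem holds \cite{Krause}: every object is a finite direct sum of indecomposable ones, with uniquely determined multiplicities.

Let $\mu_k(X)$ be the multiplicity of the indecomposable module $X$ in $W_k$. Dualization is an involution on the isomorphism classes of indecomposable modules, so (\ref{BeforeCancel}) implies
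\begin{equation} \label{Multiplicities}
\mu_1(X) - \mu_2(X) = \mu_2(X^\vee) - \mu_1(X^\vee) \,.
\end{equation}
Define modules $U$ and $W$ by giving $X$ the multiplicities $\min(\mu_1,\mu_2)$ and $\max(\mu_1-\mu_2,0)$, respectively. By (\ref{Multiplicities}), the multiplicity of $X$ in $W^\vee$ is $\max(\mu_2-\mu_1,0)$. Hence
\begin{equation}
W_1 \cong U \oplus W \,, \qquad W_2 \cong U \oplus W^\vee \,.
\end{equation}
Finally, put $\cZ' = \cZ\ltimes U$ and regard $W$ as a $\cZ'$-module. Then (\ref{CommonBase}) becomes $\cO_1\cong\cZ'\ltimes W$ and $\cO_2\cong\cZ'\ltimes W^\vee$. Both $W$ and $W^\vee$ are generated in positive degrees, being summands of $W_1$ and $W_2$. Conversely, any two algebras of this form give strongly equivalent theories, by (\ref{Point}) and (\ref{Semidual}).

We have thus proved our main result.

\begin{theorem} \label{ThmMain}
For two Lie $n$-algebras with $n\leq D-1$, the following statements are equivalent.
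\begin{enumerate}
\item Their higher $BF$ theories in $D$ dimensions are weakly equivalent.
\item Their higher $BF$ theories in $D$ dimensions are strongly equivalent.
\item Their minimal models are isomorphic to $\cZ\ltimes W$ and $\cZ\ltimes W^\vee$, for some Lie $n$-algebra $\cZ$ and some $\cZ$-module $W$, possibly zero.
\end{enumerate}
\end{theorem}

In particular, the algebras at the two ends of any chain of semidualizations and changes of generators are already related by a single semidualization. We note three further consequences.

First, if a minimal algebra $\cO_1$ has $r$ generators, then at most $2^r$ nonisomorphic minimal algebras give an equivalent theory. To see this, observe that (\ref{DiracBracket}) defines a nondegenerate pairing on $\fm/\fm^2$, which is preserved by (\ref{Point}) and (\ref{Semidual}). Let $\Gamma'\subset\Gamma$ be the subgroup which preserves this pairing up to scale. By theorem \ref{ThmMain}, every equivalent minimal algebra $\cO_2$ defines a homomorphism $\lambda_2$ into $\Gamma'$ which rescales the pairing by $t$. By (\ref{Faithful}), $\cO_2$ can be recovered from the part of $R$ fixed by $\lambda_2$. After a conjugation, $\lambda_2$ lies in a fixed maximal split torus of $\Gamma'$ containing $\lambda_1$. This torus has an eigenbasis in $\fm/\fm^2$ made of $r$ conjugate pairs. In each pair $\lambda_2$ assigns weight zero to one member and weight one to the other, and these $r$ choices determine $\lambda_2$. The bound is attained when $Q=0$ and the generators have distinct degrees smaller than $(D-1)/2$.

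Second, when there are no scalar multipliers, so that $n\leq D-2$, it is enough to compare the Hamiltonian theories on a sphere. The Hamiltonian BRST formulation is described by $\Lambda(\Sigma)\otimes\fd$ \cite{GD}. If $\Sigma=S^{D-1}$ and $\fd$ is minimal, its minimal model is $\fd\oplus({\rm vol}\otimes\fd)$. A generator of degree $k$ corresponds to an element of $L_\infty$ degree $1-k$, so the first summand lies in degrees $\leq 0$ and the second in degrees $\geq 2$. An isomorphism of minimal models preserves the part in degrees $\leq 0$. It therefore identifies the two algebras $\fd$, and the theories are strongly equivalent on every manifold.

Third, for $D=3$ and $n=1$ the theorem becomes a statement about Lie algebras. The doubles $\fg_1\ltimes\fg_1^*$ and $\fg_2\ltimes\fg_2^*$ are isomorphic if and only if $\fg_1\cong{\mathfrak z}\ltimes V$ and $\fg_2\cong{\mathfrak z}\ltimes V^*$, for a Lie algebra ${\mathfrak z}$ and a representation $V$. In that case the doubles are also isometric. An example is the pair of Bianchi algebras V and VI$_0$, whose doubles are known to coincide \cite{SH}.

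\section{\label{SecVI}Four-dimensional theories}

For $D=4$ the generators have degrees one, two and three. Semidualization exchanges degrees one and two, so the number of generators of degree three in the minimal model is an invariant of the theory. For a 2-crossed module ${\mathfrak l}\to\fh\to\fg$, this number is the dimension of the kernel of ${\mathfrak l}\to\fh$. A $3BF$ theory is therefore equivalent to the theory of a Lie 2-algebra exactly when that map is injective.

A minimal Lie 2-algebra consists of a Lie algebra $\fn$, a representation $V$, and a 3-cocycle $\kappa$ on $\fn$ with values in $V$ \cite{BC},
\begin{equation} \label{Minimal}
Qa = -\frac{1}{2}[a,a] \,, \qquad Qb = -a\act b - \frac{1}{6}\kappa(a,a,a) \,.
\end{equation}
A general change of generators combines linear maps with a shift of $b$ quadratic in $a$, and the shift changes $\kappa$ by a coboundary. The class $[\kappa]\in H^3(\fn,V)$ is called the Postnikov class. For a crossed module, $\fn=\fg/\del\fh$ and $V=\ker\del$, and $\kappa$ is given in the Appendix.

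The action of the minimal model is
\begin{equation}
S = \int_{\cM} \langle F\wedge B\rangle + \langle \nabla\beta \wedge C\rangle + \frac{1}{6} \langle \kappa(A,A,A) \wedge C \rangle \,.
\end{equation}
Let us integrate the second term by parts, and introduce the Lie algebra $\fk=\fn\ltimes V^*$ with the fields $\cA=(A,C)$ and $\cB=(B,-\beta)$. Up to a boundary term, we obtain
\begin{equation} \label{Twisted}
S = \int_{\cM} \langle F_{\cA}\wedge\cB\rangle + \frac{1}{24}\,\theta(\cA,\cA,\cA,\cA) \,.
\end{equation}
Here $\theta$ is the alternating 4-form on $\fk$ with $\theta(x,y,z,\xi)=\langle\kappa(x,y,z),\xi\rangle$ for $x,y,z\in\fn$ and $\xi\in V^*$, and which vanishes unless exactly one argument is in $V^*$. It is a cocycle because $\kappa$ is. Actions of the form (\ref{Twisted}) appear in \cite{IU}, and the analogous rewriting for finite 2-groups appears in \cite{KT}.

The isomorphism class of the pair $(\fk,[\theta])$, where $[\theta]\in H^4(\fk,\R)$, is an invariant of the theory. By theorem \ref{ThmMain}, we only have to check this for two operations. A change of generators modifies $\kappa$, and hence $\theta$, by an isomorphism and a coboundary. A semidualization only relabels the one-forms and the two-forms in the same action, so it does not affect the bracket or the quartic term in (\ref{Twisted}).

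This invariant is complete. For any 3-cochain $\chi$ on $\fk$, with coboundary $\rmd_{\fk}\chi$, we have
\begin{equation}
\frac{1}{2}\,\chi(F_{\cA},\cA,\cA) = \frac{1}{6}\,\rmd\,\chi(\cA,\cA,\cA) - \frac{1}{24}\,(\rmd_{\fk}\chi)(\cA,\cA,\cA,\cA) \,.
\end{equation}
The shift $\cB\to\cB+\frac{1}{2}\chi(\,\cdot\,,\cA,\cA)$ thus replaces $\theta$ with $\theta-\rmd_{\fk}\chi$, up to a boundary term. Together with a linear change of fields, it gives a strong equivalence between any two theories with isomorphic pairs.

Next we compare with the ordinary $BF$ theory. If $[\kappa]=0$, we can take $\kappa=0$, and (\ref{Twisted}) is the $BF$ action for $\fk$. Conversely, suppose that the theory is weakly equivalent to some $BF$ theory. In theorem \ref{ThmMain}, the algebra $\cZ\ltimes W^\vee$ is then generated in degree one. Hence $\cZ$ is generated in degree one and $W$ in degree two. The differential of the generators of $W$ is linear in them, which in the notation of (\ref{Minimal}) means that $\kappa=0$.

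Finally, consider the Poincar\'e theory. By the above, any minimal gauge algebra for it is a Lie 2-algebra with $[\kappa]=0$ and $\fn\ltimes V^*\cong\mathfrak{iso}(3,1)$. The only abelian ideals of the Poincar\'e algebra are zero and the translations. So either $V=0$, or $\fn=\mathfrak{so}(3,1)$ and $V=\R^4$. Collecting these results, we arrive at the following statement.

\begin{theorem} \label{ThmFour}
In four dimensions, with equivalence understood in either sense:
\begin{enumerate}
\item Two $BFCG$ theories are equivalent if and only if there is an isomorphism between their Lie algebras $\fk$ which identifies the classes $[\theta]$.
\item A $BFCG$ theory is equivalent to an ordinary $BF$ theory if and only if its Postnikov class vanishes.
\item The Poincar\'e $BFCG$ theory has exactly two minimal gauge algebras up to isomorphism, those of the Poincar\'e 2-group and of the Poincar\'e group.
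\end{enumerate}
\end{theorem}

The Postnikov class has a direct effect on the global degrees of freedom. For the action (\ref{Twisted}), the constraints are
\begin{equation} \label{TwistedConstraints}
F_{\cA} \approx 0 \,, \qquad \nabla\cB + \frac{1}{6}\,\theta(\,\cdot\,,\cA,\cA,\cA) \approx 0 \,.
\end{equation}
By Poincar\'e duality on $\Sigma$, the second can be solved for $\cB$ if and only if
\begin{equation}
\int_{\Sigma} \theta(\lambda,\cA,\cA,\cA) = 0 \qquad \mbox{whenever} \quad \nabla\lambda=0 \,.
\end{equation}
Flat connections which violate this condition are absent from the phase space.

As an example, take $\fn=\R^3$, $V=\R$, and let $\kappa$ be a volume form. Then $\fk=\R^4$ and $\theta$ is a volume form, which gives the quartic action familiar from discrete gauge theory \cite{PWY}. On $\Sigma=T^3$ every solution of (\ref{TwistedConstraints}) is gauge equivalent to a constant one, described by a pair of conjugate $4\times 3$ matrices. The remaining constraints say that all $3\times 3$ minors of $\cA$ vanish. The matrices of rank two form a manifold of codimension two, and along it the minors generate two independent shifts of $\cB$. The generic part of the physical phase space thus has dimension $24-2-2=20$, compared with $24$ for $\kappa=0$.

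\section{\label{SecVII}Conclusions}

We have determined when two higher $BF$ theories are equivalent. In section \ref{SecV} we showed that weak equivalence forces the minimal gauge algebras to differ by one semidualization, and therefore implies a polynomial canonical equivalence on every manifold. The proof rests on two observations: the gradings which distinguish connections from multipliers in the two theories can be made to commute, and the resulting modules can then be compared by the Krull--Schmidt theorem. In section \ref{SecVI} this led to the complete invariant $(\fk,[\theta])$ of four-dimensional $BFCG$ theories.

These results improve on \cite{MOV} and its sequels \cite{MOV2,RV22} in three ways. First, the equivalence found for the Poincar\'e 2-group is replaced with a necessary and sufficient condition for all Lie $n$-algebras. Second, the equivalence with an ordinary $BF$ theory is shown to fail exactly when the Postnikov class is nonzero, which does happen for crossed modules of the kind considered in \cite{MOV2}, see the Appendix. Third, the two descriptions of the Poincar\'e theory compared in \cite{MOV} are shown to be the only ones, up to changes of generators and trivial pairs.

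Our analysis is classical and works at the level of Lie $n$-algebras. It does not address nontrivial bundles or large gauge transformations, and it does not imply that the discretized or quantized theories agree, since these depend on the choice of polarization \cite{GT}. When scalar multipliers are present, we have compared the theories at the solution where they vanish. It would be interesting to extend the classification to other values of the scalars, and to actions with simplicity constraints.

\appendix

\section*{Appendix. Postnikov class}
\setcounter{section}{1}

We recall how the data in (\ref{Minimal}) are obtained from a crossed module, see \cite{BC}. Put $\fn=\fg/\del\fh$ and $V=\ker\del$. Choose a linear section $\sigma:\fn\to\fg$, and an antisymmetric bilinear map $\omega:\fn\times\fn\to\fh$ such that
\begin{equation}
\del\,\omega(x,y) = [\sigma x,\sigma y] - \sigma[x,y] \,.
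\end{equation}
Substitute $a\to\sigma a$ and $b\to b+\frac{1}{2}\omega(a,a)$ in (\ref{Crossed}), where now $a\in\fn$ and $b\in V$. The result is (\ref{Minimal}), with
\begin{equation}
\kappa(x,y,z) = \sum_{\rm cyclic} \left( \sigma x\act\omega(y,z) - \omega([x,y],z) \right) .
\end{equation}
This substitution is an isomorphism on the cohomology of the linear part of $Q$, so it yields the minimal model.

For an example with $[\kappa]\neq 0$, let $E=\R^3$ and
\begin{equation}
\fg = E\oplus\Lambda^2E \,, \qquad \fh = \Lambda^2E\oplus\Lambda^3E \,.
\end{equation}
The algebra $\fh$ is abelian, and $\del$ is the projection to $\Lambda^2E$. For $x,y\in E$ and $s\in\Lambda^2E\subset\fh$, the only nonzero brackets and actions are
\begin{equation}
[x,y] = x\wedge y \,, \qquad x\act s = x\wedge s \,.
\end{equation}
The crossed module axioms hold because $\del\fh$ is central in $\fg$ and acts trivially on $\fh$, while the image of the action lies in $\ker\del$ and is annihilated by $\fg$. We have $\fn=E$, $V=\Lambda^3E$ and $\omega(x,y)=x\wedge y$, so that
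\begin{equation}
\kappa(x,y,z) = 3\, x\wedge y\wedge z \,.
\end{equation}
All coboundaries vanish, since $\fn$ is abelian and acts trivially on $V$. Hence $[\kappa]\neq 0$, and we obtain the example of section \ref{SecVI}.

The analysis of \cite{MOV2} assumes invariant nondegenerate symmetric forms on $\fg$ and $\fh$. On $\fg$ such a form is given by the wedge pairing of $E$ with $\Lambda^2E$. To obtain the second one, replace $\fh$ with the abelian algebra $\fh\oplus\fh^*$, with its natural pairing and with $\del=0$ on $\fh^*$. This is again a crossed module. The module $V$ acquires the direct summand $\fh^*$, so $[\kappa]$ remains nonzero. By theorem \ref{ThmFour}, the corresponding $BFCG$ theory is not equivalent to the $BF$ theory of any Lie algebra.

\end{document}
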